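\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ch}{\mathcal{H}^1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pa}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Half-space Allen-Cahn minimizers]{A direct proof of the classification of half-space minimizers of a two-dimensional Allen-Cahn system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geng classified the blow-down limits of minimizing solutions to a multi-well Allen-Cahn system on a half-plane with two-phase Dirichlet data. We give a short self-contained proof that uses neither $\Gamma$-convergence, nor a monotonicity formula, nor the stress-energy tensor. One comparison map and one inequality on semicircles show that the radial derivative of the solution is square integrable. Existence, homogeneity and uniqueness of the blow-down limit then follow together, with a rate. We also reprove Geng's description of the solution near interior interfaces, without assuming that the heteroclinic connections are nondegenerate.
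\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mathematical formulation and main results}
On the half-plane $\R^2_+=\{(x,y):y>0\}$ we consider the system
\begin{equation}\label{eq}
\Delta u-\nabla_uW(u)=0,\qquad u:\R^2_+\to\R^2,
\end{equation}
and its energy
\[
J(u,\Omega)=\int_\Omega e(u)\,dz,\qquad e(u)=\tfrac12|\nabla u|^2+W(u).
\]
The behavior of minimizing solutions at infinity was determined by Geng \cite{G}. Our purpose is to give a simpler proof. We first recall the setting.

\begin{definition}
A map $u\in H^1_{loc}(\overline{\R^2_+};\R^2)$ is a \emph{minimizing solution} if $J(u,\Omega)\le J(v,\Omega)$ whenever $\Omega\subset\R^2_+$ is a bounded Lipschitz domain and $v-u\in H^1_0(\Omega;\R^2)$.
\end{definition}

The potential satisfies $(\mathrm H_1)$, $(\mathrm H_2)$, and one of $(\mathrm H_3)$, $(\mathrm H_3')$.
\begin{itemize}
\item[$(\mathrm H_1)$] $W\in C^3(\R^2;[0,\infty))$ has zero set $\Z=\{a_1,\dots,a_N\}$, and $\nabla^2W$ is positive definite at each of these wells.
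\item[$(\mathrm H_2)$] For $i\ne j$, the energy $J_1(U)=\int_\R e(U)\,dt$ attains its minimum $\sigma_{ij}$ among maps $U\in H^1_{loc}(\R;\R^2)$ with $U(-\infty)=a_i$ and $U(+\infty)=a_j$. Minimizers are called \emph{minimizing connections}, and $U_{ij}$ denotes one of them.
\item[$(\mathrm H_3)$] $N=3$, and $\sigma_{ik}<\sigma_{ij}+\sigma_{jk}$ for $\{i,j,k\}=\{1,2,3\}$.
\item[$(\mathrm H_3')$] $N>3$, and all the $\sigma_{ij}$ with $i\neq j$ are equal.
\end{itemize}
A further condition on $W$ at infinity is imposed in \cite{G}, but we do not need it. We put $\sigma_{ii}=0$ and also write $\sigma(a_i,a_j)$ for $\sigma_{ij}$. Under $(\mathrm H_3)$, Young's angles $\theta_j\in(0,\pi)$ are defined by
\[
\frac{\sin\theta_1}{\sigma_{23}}=\frac{\sin\theta_2}{\sigma_{13}}=\frac{\sin\theta_3}{\sigma_{12}},\qquad \theta_1+\theta_2+\theta_3=2\pi .
\]
Under $(\mathrm H_3')$ we set $\theta_j=2\pi/3$ for all $j$.

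The solution has boundary values $u(x,0)=u_0(x)$, with $u_0\in C^3(\R;\R^2)$, and we assume
\begin{equation}\label{data}
u_0(+\infty)=a_1,\quad u_0(-\infty)=a_2,\quad J_1(u_0)<\infty,\quad \|u\|_{L^\infty}+\|\nabla u\|_{L^\infty}\le M .
\end{equation}
Let $g(x)=a_1$ for $x>0$ and $g(x)=a_2$ for $x<0$. The sharp interface energy of $v\in \mathrm{BV}(\Omega;\Z)$ is
\[
J_*(v,\Omega)=\sum_{i<j}\sigma_{ij}\,\ch\big(\Omega\cap\pa^*\{v=a_i\}\cap\pa^*\{v=a_j\}\big)+\int_{\pa\Omega\cap\pa\R^2_+}\sigma(v,g)\,d\ch ,
\]
where boundary values are interior traces.

\begin{definition}
A map $v\in \mathrm{BV}_{loc}(\overline{\R^2_+};\Z)$ is a \emph{minimizing partition map} if $J_*(v,\Omega)\le J_*(w,\Omega)$ whenever $\Omega\subset\R^2_+$ is a bounded Lipschitz domain and $w\in \mathrm{BV}(\Omega;\Z)$ has the same trace as $v$ on $\pa\Omega\cap\R^2_+$.
\end{definition}

Write $u_R(z)=u(Rz)$, $\be_\theta=(\cos\theta,\sin\theta)$ and $B_R^+=B_R\cap\R^2_+$. The following is the main theorem of \cite{G}, with a rate of convergence added.

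\begin{theorem}\label{thm1}
Assume $(\mathrm H_1)$, $(\mathrm H_2)$, and $(\mathrm H_3)$ or $(\mathrm H_3')$, and let $u$ be a minimizing solution satisfying \eqref{data}. There are angles $0\le\alpha_1\le\alpha_2\le\pi$ and an index $i\in\{3,\dots,N\}$ such that
\[
\tilde u(r\be_\theta)=\begin{cases}a_1,&0<\theta<\alpha_1,\\ a_i,&\alpha_1<\theta<\alpha_2,\\ a_2,&\alpha_2<\theta<\pi\end{cases}
\]
is a minimizing partition map and
\begin{equation}\label{rate}
\|u_R-\tilde u\|_{L^1(B_1^+)}\le CR^{-1/2}\qquad\text{for all }R\ge1 .
\end{equation}
If $\alpha_1<\alpha_2$, then $\alpha_2-\alpha_1\ge\theta_3$ under $(\mathrm H_3)$, and $\alpha_2-\alpha_1\ge2\pi/3$ under $(\mathrm H_3')$.
\end{theorem}

In particular $\nabla\tilde u\cdot z=0$ in the sense of distributions and, by scaling, $u_R\to\tilde u$ in $L^1$ on every bounded subset of $\R^2_+$. The limit is a constant, a two-phase profile or a triple junction according as $\{\alpha_1,\alpha_2\}\cap(0,\pi)$ has zero, one or two elements. An angle $\alpha_k\in\{0,\pi\}$ represents a transition between $\tilde u$ and the boundary phase $g$.

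The second theorem concerns the rays $l_\alpha=\{r\be_\alpha:r>0\}$ and the diffuse interface
\[
\mathcal D_\gamma=\{z\in\R^2_+:\dist(u(z),\Z)\ge\gamma\}.
\]

\begin{theorem}\label{thm2}
In the setting of Theorem \ref{thm1}, suppose that $0<\alpha_1\le\alpha_2<\pi$.
\begin{enumerate}
\item[(i)] For every $\gamma>0$, the set $\mathcal D_\gamma$ lies within a bounded distance of $l_{\alpha_1}\cup l_{\alpha_2}$. Thus for large $R$ the polar angle of each point of $\mathcal D_\gamma\cap\pa B_R$ is within $C_\gamma/R$ of $\alpha_1$ or $\alpha_2$.
\item[(ii)] Let $\tilde u$ jump from $a_i$ to $a_j$ as $\theta$ increases through $\alpha$, and let $\be_\alpha^\perp=\be_{\alpha+\pi/2}$. If $U_{ij}$ is unique up to translation, there is $y_0\in\R$ such that, for all $L>0$ and $\beta\in(0,1)$,
\[
\lim_{x\to+\infty}\|u(x\be_\alpha+y\be_\alpha^\perp)-U_{ij}(y-y_0)\|_{C^{2,\beta}([-L,L])}=0 .
\]
\end{enumerate}
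\end{theorem}

\begin{rmk}
In \cite{G}, both (i) and (ii) are proved assuming that every $U_{ij}$ is unique up to translation and that the kernel of the linearized operator is spanned by $U_{ij}'$. Here (i) needs neither assumption, and (ii) needs only the first.
\end{rmk}

\subsection{Related results and outline of the paper}
Entire triple-junction solutions were constructed under symmetry assumptions by Bronsard, Gui and Schatzman \cite{BGS}, and without symmetry by Alikakos and Geng \cite{AG} and by Sandier and Sternberg \cite{SS}. Geng proved uniqueness of their blow-down limit in \cite{G1} and studied their interfaces in \cite{G2}. These last four works rely on energy bounds with an error that is a power of the radius, together with a localization of the diffuse interface or an analysis of partition problems.

The proof of Theorem \ref{thm1} in \cite{G} is already simpler than those arguments. It extracts subsequential limits by $\Gamma$-convergence \cite{Ba,Ga} and shows by a monotonicity formula that they are cones. It then proves equipartition of energy, classifies the minimizing cones, and obtains uniqueness from the flux of the stress-energy tensor. Only afterwards, and only for interior interfaces, is the energy shown to be linear in the radius up to a bounded error.

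We prove this last estimate first, and it makes most of the other steps unnecessary. Let $\ell$ be the lower limit, as $r\to\infty$, of the one-dimensional energy of $u$ on the semicircle of radius $r$. On a semicircle where this energy is close to $\ell$, the map $u$ is close to a step function with finitely many jumps. A competitor modeled on the cone over the step function has energy at most $\ell r+C$. On the other hand, every large semicircle carries one-dimensional energy at least $\ell$, up to an error that is integrable in $r$. Subtracting gives $\int|\pa_ru|^2<\infty$, and the Cauchy-Schwarz inequality then shows that the step functions converge. The only compactness used is that of a finite list of angles.

Several ingredients come from earlier work. Matching a lower bound on slices with an explicit competitor is the method of \cite{AF,AG,G1}. The discreteness of the possible costs, the pinching variation and the calibration in Section \ref{sec:class} are taken from \cite[Section 3]{G}; paired calibrations are due to Lawlor and Morgan \cite{LM}. Lemma \ref{lem:tail} is a lower bound of the kind used for slow motion by Bronsard and Kohn \cite{BK} and Grant \cite{Gr}. Deriving uniqueness of a tangent cone from a bound on the radial derivative is a familiar step in geometric analysis. For Theorem \ref{thm2} we replace the coercivity theory of Schatzman \cite{Sch}, used in \cite{G}, by conservation of torque. This identity is a known tool for the scalar equation \cite{Gui,KLP}. Geng \cite{G3} used it to relate the three shifts of a triple junction once their existence is known.

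Section \ref{sec:prelim} constructs the competitor. Section \ref{sec:class} classifies the limiting step functions, and Section \ref{sec:uniq} completes the proof of Theorem \ref{thm1}. Theorem \ref{thm2} is proved in Section \ref{sec:interface}. We use only textbook facts without proof: exponential convergence to a hyperbolic equilibrium, the Gauss-Green formula in $\mathrm{BV}$, interior elliptic estimates and the maximum principle.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
From now on $u$ is as in Theorem \ref{thm1}. It is Lipschitz up to the boundary and of class $C^2$ in $\R^2_+$.
\begin{itemize}
\item $S_r=\{r\be_\theta:0\le\theta\le\pi\}$, and $\pa_T$ is the arclength derivative along $S_r$. The \emph{axis} is $\pa\R^2_+$. For $z=(x,y)$ we write $z^\perp=(-y,x)$.
\item $E(R)=J(u,B_R^+)=\int_0^R(A+K)\,dr$, where
\[
A(r)=\int_{S_r}\Big(\tfrac12|\pa_Tu|^2+W(u)\Big)d\ch,\qquad K(r)=\int_{S_r}\tfrac12|\pa_ru|^2\,d\ch .
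\]
\item $\omega(r)=|u_0(r)-a_1|^2+|u_0(-r)-a_2|^2$.
\item $C$ and $c$ are positive constants that may depend on $W$ and $u$, but never on a radius.
\end{itemize}

\subsection{Basic estimates}
By $(\mathrm H_1)$, for $p$ in any bounded set,
\begin{equation}\label{quad}
c\dist(p,\Z)^2\le W(p)\le C\dist(p,\Z)^2 .
\end{equation}
Hence \eqref{data} implies that $\omega$ is integrable on $(0,\infty)$ and tends to zero. Under either $(\mathrm H_3)$ or $(\mathrm H_3')$,
\begin{equation}\label{tri}
\sigma_{ik}<\sigma_{ij}+\sigma_{jk}\qquad\text{whenever }j\notin\{i,k\}.
\end{equation}
The wells are hyperbolic equilibria of $U''=\nabla W(U)$. So if $U=U_{ij}$, and $\bar U$ equals $a_i$ for $t<0$ and $a_j$ for $t\ge0$, then
\begin{equation}\label{het}
|U(t)-\bar U(t)|+|U'(t)|\le Ce^{-c|t|}.
\end{equation}

\begin{lemma}\label{lem:1d}
If $w\in H^1([s,t];\R^2)$, $|w|\le M$ and $a,b\in\Z$, then
\[
\int_s^te(w)\ge\sigma(a,b)-C|w(s)-a|^2-C|w(t)-b|^2 .
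\]
\end{lemma}

\begin{proof}
Extend $w$ affinely over $[s-1,s]$ and $[t,t+1]$ to reach $a$ and $b$, and then by constants. Apply $(\mathrm H_2)$ and \eqref{quad}.
\end{proof}

Let $P:B_R^+\to\Z$, and regard $P$ as equal to $g$ below the axis. We call $P$ a \emph{polygonal partition} if its jump set in $\overline{B_R^+}$, including jumps across the axis, is a finite union of segments that meet only at their endpoints, each separating two fixed wells. These segments are the \emph{edges} and their endpoints are the \emph{vertices}. The origin is always a vertex. If $\sigma_I$ is the value of $\sigma$ on the two wells separated by the edge $I$, then $J_*(P,B_R^+)=\sum_I\sigma_I|I|$.

We call $P$ \emph{$\kappa$-regular} if each edge $I$ is the base of an open isosceles triangle $\mathcal T_I\subset B_R^+$ with base angles $\kappa$, and these triangles meet neither each other nor the edges. Every polygonal partition is $\kappa$-regular for some $\kappa>0$, and dilations preserve $\kappa$.

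\begin{lemma}\label{lem:comp}
Let $R\ge2$, and let $P$ be a $\kappa$-regular polygonal partition of $B_R^+$ with at most $n$ edges. Then
\[
E(R)\le J_*(P,B_R^+)+C_{\kappa,n}\Big(1+A(R)+\int_{S_R}|u-P|^2\,d\ch\Big).
\]
\end{lemma}

\begin{proof}
We place each transition layer on one side of its edge and bend it slightly away from the edge. This treats edges on or near the axis in the same way as all the others. Let $\chi(t)=\min\{1,\max\{t,0\}\}$. Constants in this proof may depend on $\kappa$ and $n$.

\emph{Step 1: one edge.} Choose Cartesian coordinates $(s,t)$ with $I=[0,L]\times\{0\}$ and $\mathcal T_I\subset\{t>0\}$. Let $U$ be a minimizing connection from the well $a$ below $I$ to the well $b$ in $\mathcal T_I$. In $\mathcal T_I$ define
\begin{gather*}
\lambda=\min\{s,L-s\}^{1/3},\qquad \tau=t-2\lambda,\\
V_0=\bar U(\tau)+\chi(\lambda-|\tau|)\big(U(\tau)-\bar U(\tau)\big).
\end{gather*}
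Then $V_0=a$ for $t\le\lambda$ and $V_0=b$ for $t\ge3\lambda$. Fix $\rho=\rho(\kappa)$ so large that, in the part of $\mathcal T_I$ farther than $\rho$ from both ends of $I$, we have $\lambda\ge2$ and the layer $\{\lambda\le t\le3\lambda\}$ stays at distance at least $2$ from $\pa\mathcal T_I$. In this part,
\[
e(V_0)=e(U)(\tau)+2\lambda'^2|U'(\tau)|^2\qquad\text{if }|\tau|<\lambda-1 .
\]
By \eqref{het}, $e(V_0)\le Ce^{-c\lambda}$ if $\lambda-1<|\tau|<\lambda$, and $e(V_0)=0$ if $|\tau|>\lambda$. Integrating in $t$ and then in $s$, the energy of $V_0$ in this part is at most
\[
\sigma_IL+C\int_{\{\lambda\ge2\}}\big(\lambda'^2+e^{-c\lambda}\big)\,ds\le\sigma_IL+C .
\]

\emph{Step 2: the vertices.} Set $V_0=P$ outside the triangles, and let $d$ be the distance to the set of vertices. On $\{d>\rho\}$ the map $V_0$ is continuous across the bases and the legs of the triangles. Hence
\[
V=a_1+\chi(d-\rho)(V_0-a_1)
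\]
is Lipschitz, $|V|+|\nabla V|\le C$, and $J(V,B_R^+)\le J_*(P,B_R^+)+C$. Let $\mathcal O=\{d\le\rho+1\}$, a union of at most $2n$ disks. Outside $\mathcal O$, the map $V$ equals $g$ on the axis and $P$ on $S_R$. Also outside $\mathcal O$, it is locally constant with values in $\Z$ at points less than $2$ away from $\pa B_R^+$.

\emph{Step 3: the boundary values.} Let $\psi=u-V$ on $\pa B_R^+$. Since $u_0'\in L^2$ and $\omega\in L^1$,
\[
\|\psi\|_{H^1(\pa B_R^+)}^2\le C\Big(1+A(R)+\int_{S_R}|u-P|^2\,d\ch\Big).
\]
With $z_0=(0,R/2)$, extend $\psi$ to $B_R^+$ by
\[
q\big(\zeta+t(z_0-\zeta)\big)=\chi(1-Rt)\,\psi(\zeta),\qquad\zeta\in\pa B_R^+,\ 0\le t\le1 .
\]
The set $B_R^+$ is convex and $B_{R/2}(z_0)\subset B_R^+\subset B_{2R}(z_0)$. So $(\zeta,Rt)$ are uniformly bi-Lipschitz coordinates for $t\le1/R$, and $\|q\|_{H^1(B_R^+)}\le C\|\psi\|_{H^1(\pa B_R^+)}$. Moreover $q$ is bounded, and is supported less than $2$ away from $\pa B_R^+$.

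On the support of $q$ outside $\mathcal O$, Step 2 and \eqref{quad} give $e(V+q)\le C(|q|^2+|\nabla q|^2)$. In $\mathcal O$ we have $e(V+q)\le C(1+|\nabla q|^2)$. Since $V+q=u$ on $\pa B_R^+$, minimality yields
\[
E(R)\le J(V+q,B_R^+)\le J(V,B_R^+)+C+C\|q\|_{H^1(B_R^+)}^2 .\qedhere
\]
\end{proof}

Taking $P\equiv a_1$ and using $A(R)\le CR$, we get $E(R)\le CR$. Therefore
\begin{equation}\label{ell}
\ell:=\liminf_{r\to\infty}A(r)<\infty,\qquad\text{and}\qquad E(R)\ge\ell R-o(R).
\end{equation}

\section{Classification of blow-down limits}\label{sec:class}

A \emph{chain} $h$ consists of wells $b_0=a_1,b_1,\dots,b_m=a_2$ with $b_{k-1}\ne b_k$, and of jump angles $0\le\vp_1<\dots<\vp_m\le\pi$. We identify it with the step function equal to $b_k$ on $(\vp_k,\vp_{k+1})$, where $\vp_0=0$ and $\vp_{m+1}=\pi$. Its weights and its cost are
\[
\mu_k=\sigma(b_{k-1},b_k),\qquad Q(h)=\mu_1+\dots+\mu_m .
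\]
The \emph{cone} over $h$ is the map $r\be_\theta\mapsto h(\theta)$. It is a polygonal partition of $B_R^+$ with $J_*=Q(h)R$.

Only finitely many costs lie below any given bound. Fix $\eta>0$ such that no cost lies in $(\ell,\ell+2\eta]$, and call a radius $r$ \emph{good} if $A(r)\le\ell+\eta$. There are arbitrarily large good radii.

\begin{lemma}\label{lem:chain}
There are $\delta>0$ and, for every large $r$, a chain $h_r$ such that:
\begin{enumerate}
\item[(a)] $h_r(\theta)=a_j$ whenever $|u(r\be_\theta)-a_j|\le\delta$;
\item[(b)] $|u-h_r|^2\le CW(u)$ on $S_r$;
\item[(c)] $Q(h_r)\le\ell$ if $r$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\delta$ so small that the closed $\delta$-disks about the wells are disjoint. For large $r$, the Lipschitz path $\theta\mapsto u(r\be_\theta)$ starts in the disk about $a_1$ and ends in the disk about $a_2$. Let $h_r(\theta)$ be the center of the disk most recently visited, up to and including time $\theta$. This defines a chain satisfying (a). At each point, either $|u-h_r|\le\delta$ or $\dist(u,\Z)>\delta$, so (b) follows from \eqref{quad}.

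At the angle $\vp_k$, for $0\le k\le m$, the path is within $\delta$ of $b_k$. Lemma \ref{lem:1d}, applied between consecutive angles, gives $A(r)\ge(1-C\delta^2)Q(h_r)$ with $C$ independent of $\delta$. For a sufficiently small fixed $\delta$, every large good $r$ therefore has $Q(h_r)\le\ell+2\eta$. The choice of $\eta$ gives (c).
\end{proof}

Under $(\mathrm H_3)$, Young's angles are the exterior angles of the triangle with sides $\sigma_{12},\sigma_{13},\sigma_{23}$. So under either hypothesis, for distinct $i,j,k$ and $\vp,\vp'\in[0,\pi]$, the law of cosines gives
\begin{equation}\label{young}
|\sigma_{ij}\be_\vp+\sigma_{jk}\be_{\vp'}|\le\sigma_{ik}\iff|\vp-\vp'|\ge\theta_j .
\end{equation}
Note also that $\theta_j+\theta_k>\pi$ for $j\ne k$.

\begin{proposition}\label{prop:class}
Every sequence of good radii tending to infinity has a subsequence $r_n$ along which the chains $h_{r_n}$ have the same list of wells, and their jump angles converge to those of a chain $h$ with that list. Moreover $Q(h)=\ell$, and either
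\begin{enumerate}
\item $m=1$, or
\item $m=2$, $b_1=a_i$ for some $i\ge3$, and $\vp_2-\vp_1\ge\theta_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:chain}(c) the number of jumps is bounded. So we may assume that the list of wells is fixed and that the angles converge. If two consecutive limit angles coincide, delete the well between them, and merge its neighbors if they are equal. By \eqref{tri} this strictly lowers the cost. Repeating as needed, we obtain a chain $h$ with $h_{r_n}\to h$ in $L^2(0,\pi)$ and $Q(h)\le\ell$. The inequality is strict if a well was deleted.

Let $P$ be any polygonal partition of $B_1^+$ with trace $h$ on $S_1$. By Lemma \ref{lem:chain}(b), $\int_{S_{r_n}}|u-P(\cdot/r_n)|^2=o(r_n)$. Lemma \ref{lem:comp} then gives $E(r_n)\le J_*(P,B_1^+)\,r_n+o(r_n)$, and \eqref{ell} implies
\begin{equation}\label{polymin}
J_*(P,B_1^+)\ge\ell .
\end{equation}
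Taking for $P$ the cone over $h$, we see that $Q(h)=\ell$ and that no well was deleted.

Next let $1\le k<m$ and suppose that $\vp_{k+1}-\vp_k<\pi$. The nonzero vector $X=\mu_k\be_{\vp_k}+\mu_{k+1}\be_{\vp_{k+1}}$ points into the sector of $b_k$. Let $p=tX$ with $t>0$ small. Modify the cone by assigning $b_{k-1}$ to the triangle with corners $0,p,\be_{\vp_k}$, and $b_{k+1}$ to the triangle with corners $0,p,\be_{\vp_{k+1}}$. This changes $J_*$ by
\begin{multline*}
\mu_k\big(|\be_{\vp_k}-p|-1\big)+\mu_{k+1}\big(|\be_{\vp_{k+1}}-p|-1\big)+\sigma(b_{k-1},b_{k+1})|p|\\
=t|X|\big(\sigma(b_{k-1},b_{k+1})-|X|\big)+O(t^2).
\end{multline*}
By \eqref{polymin}, $|X|\le\sigma(b_{k-1},b_{k+1})$. Hence $b_{k-1}\ne b_{k+1}$, and \eqref{young} shows that the sector of $b_k=a_j$ has opening at least $\theta_j$. This last conclusion is trivially true if the opening is $\pi$.

If $m\ge3$, the sectors of $b_1$ and $b_2$ would have total opening greater than $\pi$, which is impossible. If $m=2$, then $b_1\notin\{a_1,a_2\}$ and we are in case (2).
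\end{proof}

Write $\vp_k(r)$ for the jump angles of $h_r$. Since the proposition applies to every sequence, it follows that for all large good $r$,
\begin{equation}\label{sep}
Q(h_r)=\ell,\quad\text{and $h_r$ has one jump, or two jumps with }\vp_2(r)-\vp_1(r)\ge c .
\end{equation}

\begin{lemma}\label{lem:cal}
The cone over a chain of type (1) or (2) is a minimizing partition map.
\end{lemma}

\begin{proof}
Define $\xi:\Z\to\R^2$ as follows. In case (1) let
\[
\xi(a_j)=\frac{\sigma_{1j}\,\sigma_{12}}{\sigma_{1j}+\sigma_{j2}}\,\be_{\vp_1}^\perp\qquad(1\le j\le N).
\]
In case (2) let $\xi(a_1)=-\mu_1\be_{\vp_1}^\perp$, $\xi(a_2)=\mu_2\be_{\vp_2}^\perp$, and $\xi(a_j)=0$ for $j\ge3$. By \eqref{tri} in the first case and \eqref{young} in the second,
\[
|\xi(a_j)-\xi(a_l)|\le\sigma_{jl}\quad\text{for all }j,l,\qquad\xi(b_k)-\xi(b_{k-1})=\mu_k\be_{\vp_k}^\perp .
\]
Let $\Omega\subset\R^2_+$ be a bounded Lipschitz domain with outer normal $\nu$, let $\Sigma=\pa\Omega\cap\pa\R^2_+$, and let $w\in\mathrm{BV}(\Omega;\Z)$. The measure $\dv\xi(w)$ is carried by the interfaces of $w$, and its density is the jump of the normal component of $\xi(w)$. The first property of $\xi$ and the Gauss-Green formula give
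\begin{align*}
J_*(w,\Omega)&\ge\big(\dv\xi(w)\big)(\Omega)+\int_\Sigma\big(\xi(g)-\xi(w)\big)\cdot\nu\,d\ch\\
&=\int_{\pa\Omega\setminus\Sigma}\xi(w)\cdot\nu\,d\ch+\int_\Sigma\xi(g)\cdot\nu\,d\ch .
\end{align*}
The last line depends only on the trace of $w$ on $\pa\Omega\cap\R^2_+$. By the second property, equality holds when $w$ is the cone, including when $\vp_1=0$ or $\vp_m=\pi$.
\end{proof}

\section{Uniqueness of the blow-down limit}\label{sec:uniq}

For large good $r$, let $z_k(r)=r\be_{\vp_k(r)}$. Let $f_r(s)$ be the contribution to $A(r)$ of the points of $S_r$ whose arclength distance from every $z_k(r)$ exceeds $s$.

\begin{lemma}\label{lem:tail}
There is $c_0>0$ such that, for large good $r$ and $0\le s\le c_0r$,
\[
f_r(s)\le A(r)-\ell+C\omega(r)+\ell e^{-cs}.
\]
\end{lemma}

\begin{proof}
Let $I_k(s)$ be the set of points of $S_r$ within arclength $s$ of $z_k(r)$. By \eqref{sep}, these arcs are disjoint for $s\le c_0r$. Apply Lemma \ref{lem:1d} on $I_k(s)$ with the wells $b_{k-1}$ and $b_k$ of $h_r$. An endpoint on the axis contributes an error of at most $C\omega(r)$. By Lemma \ref{lem:chain}(b), any other endpoint contributes at most $CW(u)$. For almost every $s$, the sum of $W(u)$ over these other endpoints is at most $-f_r'(s)$. Summing over $k$, we get
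\[
A(r)-f_r(s)\ge\ell+C_1f_r'(s)-C\omega(r).
\]
With $B=A(r)-\ell+C\omega(r)$, this says that $e^{s/C_1}(f_r(s)-B)$ is nonincreasing. Its value at $s=0$ is $A(r)-B\le\ell$.
\end{proof}

\begin{proposition}\label{prop:excess}
We have $\int_0^\infty\big(|A(r)-\ell|+K(r)\big)\,dr<\infty$. In particular, $\pa_ru\in L^2(\R^2_+)$ and $|E(R)-\ell R|\le C$ for all $R$.
\end{proposition}

\begin{proof}
Take $s=c_0r$ in Lemma \ref{lem:tail}. Since $f_r\ge0$, there is $r_0$ such that
\[
A(r)\ge\ell-\eps(r)\quad\text{for }r\ge r_0,\qquad\text{where }\eps(r)=C\omega(r)+Ce^{-cr}.
\]
This holds for radii that are not good as well, because then $A(r)>\ell$. The function $\eps$ is integrable.

For large good $R$, the cone over $h_R$ is $\kappa$-regular with $\kappa$ independent of $R$. Indeed, by \eqref{sep} we can put the triangles in the middle sector if there are two jumps, and in the larger sector if there is one. Lemmas \ref{lem:comp} and \ref{lem:chain}(b) therefore give $E(R)\le\ell R+C$. Hence
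\[
\int_{r_0}^R\big((A-\ell+\eps)+K\big)\,dr\le E(R)-\ell(R-r_0)+\int_{r_0}^\infty\eps\,dr\le C .
\]
Both terms in the first integrand are nonnegative. Let $R\to\infty$ through good radii.
\end{proof}

\begin{lemma}\label{lem:drift}
For all large $r<r'$,
\[
\|h_r-h_{r'}\|_{L^1(0,\pi)}\le C\Big(\frac{A(r)}r+\frac{A(r')}{r'}+\int_r^{r'}\frac{\sqrt{A(t)K(t)}}t\,dt\Big).
\]
\end{lemma}

\begin{proof}
Let $\Phi:\R^2\to\R^2$ be smooth and equal to $a_j$ on the closed $\delta$-disk about $a_j$, for each $j$. Where $u$ lies in one of these disks, $\Phi(u)=h_r$ by Lemma \ref{lem:chain}(a), and $D\Phi(u)=0$. Elsewhere $W(u)\ge c$. So on $S_r$,
\[
|\Phi(u)-h_r|\le CW(u),\qquad|\pa_r\Phi(u)|\le C\sqrt{W(u)}\,|\pa_ru| .
\]
The integrals of these two quantities with respect to $d\theta=d\ch/r$ are at most $CA(r)/r$ and $C\sqrt{A(r)K(r)}/r$. The triangle inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
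Fix one sequence $r_n$ and its limit chain $h$ as in Proposition \ref{prop:class}, and let $\tilde u$ be the cone over $h$. With $\alpha_1=\vp_1$ and $\alpha_2=\vp_m$, it has the stated form and satisfies the stated angle bound. It is a minimizing partition map by Lemma \ref{lem:cal}.

By Proposition \ref{prop:excess} and the Cauchy-Schwarz inequality,
\[
\int_r^\infty\frac{\sqrt{AK}}t\,dt\le\Big(\int_r^\infty\frac A{t^2}\,dt\Big)^{1/2}\Big(\int_0^\infty K\,dt\Big)^{1/2}\le Cr^{-1/2}.
\]
Taking $r'=r_n\to\infty$ in Lemma \ref{lem:drift}, we obtain for every large $r$
\begin{equation}\label{hconv}
\|h_r-h\|_{L^1(0,\pi)}\le C\big(A(r)/r+r^{-1/2}\big).
\end{equation}
Lemma \ref{lem:chain}(b) gives $\int_{S_r}|u-h_r|\,d\ch\le C\sqrt{rA(r)}$. Together these yield
\[
\int_{S_r}|u-\tilde u|\,d\ch\le Cr^{1/2}\big(1+A(r)\big).
\]
Integrating in $r$ and using $E(R)\le CR$, we find $\int_{B_R^+}|u-\tilde u|\,dz\le CR^{3/2}$. This is \eqref{rate}.
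\end{proof}

\section{Asymptotic behavior near the sharp interface}\label{sec:interface}

We now assume $0<\alpha_1\le\alpha_2<\pi$. The symbols $b_k,\mu_k,\vp_k$ refer to the limit chain $h$. By \eqref{hconv} and Proposition \ref{prop:class}, for large good $r$ the chain $h_r$ has the same wells as $h$, and $\vp_k(r)\to\vp_k$. Thus $|\vp_k(r)-\vp_k(r')|\le C\|h_r-h_{r'}\|_{L^1}$ for large good $r$ and $r'$. Lemma \ref{lem:drift} and Proposition \ref{prop:excess} then give
\begin{equation}\label{lip}
|z_k(r)-z_k(r')|\le C\big(1+|r-r'|\big).
\end{equation}
Since $|A-\ell|$ is integrable, we also have, for each $\eps>0$:
\begin{equation}\label{dense}
\text{every large radius is within $\eps$ of some $r$ with }|A(r)-\ell|\le\eps .
\end{equation}

\begin{lemma}\label{lem:loc}
For each $\gamma>0$ there is $L$ such that every $z\in\mathcal D_\gamma$ of large modulus lies within distance $L$ of some $z_k(r)$, where $r$ is good and $\big|r-|z|\big|\le1$.
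\end{lemma}

\begin{proof}
Let $\eps<\min\{1,\eta\}$ be small, and choose $r$ by \eqref{dense} for the radius $|z|$. The point $z'=rz/|z|$ satisfies $\dist(u(z'),\Z)\ge\gamma/2$, since $u$ is Lipschitz. Suppose that $z'$ is farther than $L-1$ from every $z_k(r)$, and let $I\subset S_r$ be an arc of length one containing $z'$. The one-dimensional Sobolev inequality and Lemmas \ref{lem:chain}(b) and \ref{lem:tail} give
\[
\frac{\gamma^2}4\le C\int_I\big(|u-h_r|^2+|\pa_Tu|^2\big)\,d\ch\le Cf_r(L-2)\le C\big(\eps+\omega(r)+e^{-cL}\big).
\]
This is false if $\eps$ is small and $L$ and $|z|$ are large.
\end{proof}

Fix $k$ and write $\alpha=\vp_k$. Let $\mathcal S$ be a closed sector with bisector $l_\alpha$ that meets the axis and any other jump ray only at the origin. Put $\Gamma_r=S_r\cap\mathcal S$.

\begin{lemma}\label{lem:decay}
We have $e(u)(z)\le Ce^{-c|z|}$ on $\pa\mathcal S$, and $e(u)(z)\le Ce^{-c|z-z_k(r)|}$ on $\Gamma_r$ for large good $r$.
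\end{lemma}

\begin{proof}
Fix a small $\gamma>0$. On a disk contained in $\R^2_+\setminus\mathcal D_\gamma$, the map $u$ stays within $\gamma$ of a single well $a$, so \eqref{eq} and $(\mathrm H_1)$ give $\Delta|u-a|^2\ge c|u-a|^2$. Comparison with an exponential barrier and the interior gradient estimate yield
\[
e(u)(z)\le Ce^{-c\,d(z)},\qquad d(z)=\dist(z,\mathcal D_\gamma\cup\pa\R^2_+).
\]
By Lemma \ref{lem:loc} and the convergence of the jump angles, $d(z)\ge c|z|-C$ on $\pa\mathcal S$.

Now let $z\in\Gamma_r$. Its distance from the axis, and from the points $z_l(r')$ with $l\ne k$ and $r'$ large and good, is at least $cr\ge c|z-z_k(r)|/2$. For $l=k$, we use \eqref{lip} and $|r-r'|\le|z-z_k(r')|$ to get
\[
|z-z_k(r)|\le C\big(1+|z-z_k(r')|\big).
\]
So Lemma \ref{lem:loc} gives $d(z)\ge c|z-z_k(r)|-C$.
\end{proof}

The stress-energy tensor $T=(\nabla u)^{\top}\nabla u-e(u)\,\mathrm{Id}$ is symmetric, satisfies $|T|\le Ce(u)$, and is divergence free by \eqref{eq}. Hence the vector fields $Tv$, for constant $v$, and $Tz^\perp$ are divergence free. Let $\nu=z/|z|$. By the divergence theorem and the decay on $\pa\mathcal S$, the integrals
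\[
\int_{\Gamma_r}T\nu\,d\ch\qquad\text{and}\qquad\int_{\Gamma_r}z^\perp\cdot T\nu\,d\ch
\]
converge exponentially fast as $r\to\infty$. Call their limits $\mathcal F\in\R^2$ and $\Lambda\in\R$. Since $|z_k(r)|=r$, the torque about $z_k(r)$ satisfies, along good radii,
\begin{equation}\label{torque}
\int_{\Gamma_r}\big(z-z_k(r)\big)^\perp\cdot T\nu\,d\ch=\Lambda-z_k(r)^\perp\cdot\mathcal F+o(1).
\end{equation}

\begin{lemma}\label{lem:limit}
We have $\mathcal F=-\mu_k\be_\alpha$. If $r_n\to\infty$ and $A(r_n)\to\ell$, then along a subsequence
\[
u\big(z_k(r_n)+x\be_\alpha+y\be_\alpha^\perp\big)\to w(y)\quad\text{in }C^{2,\beta}_{loc}(\R^2)\text{ for all }\beta\in(0,1),
\]
where $w$ is a minimizing connection from $b_{k-1}$ to $b_k$, and
\begin{equation}\label{moment}
\mu_k\,z_k(r_n)\cdot\be_\alpha^\perp\to\Lambda-\int_\R y\,e(w)\,dy .
\end{equation}
\end{lemma}

\begin{proof}
Interior elliptic estimates give a convergent subsequence. Its limit does not depend on $x$, because $\pa_ru\in L^2(\R^2_+)$ and $\nu\to\be_\alpha$ on disks of fixed radius about $z_k(r_n)$. Lemma \ref{lem:chain}(b) shows that $w-b_{k-1}\in L^2(-\infty,0)$ and $w-b_k\in L^2(0,\infty)$. Since $w$ is Lipschitz, it connects $b_{k-1}$ to $b_k$, and so $J_1(w)\ge\mu_k$.

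The same holds at the other jump, if there is one, along a further subsequence. By Fatou's lemma the energies of these profiles add up to at most $\lim A(r_n)=\ell=\sum_l\mu_l$. Hence $J_1(w)=\mu_k$.

Parametrize $\Gamma_{r_n}$ by signed arclength $y$ from $z_k(r_n)$. Then, pointwise in $y$,
\[
T\nu\to-e(w)(y)\,\be_\alpha,\qquad\big(z-z_k(r_n)\big)^\perp\to-y\,\be_\alpha .
\]
Lemma \ref{lem:decay} allows dominated convergence. It follows that $\mathcal F=-\mu_k\be_\alpha$, and that the left side of \eqref{torque} tends to $\int y\,e(w)\,dy$. As $z^\perp\cdot\mathcal F=\mu_k\,z\cdot\be_\alpha^\perp$, this gives \eqref{moment}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{lem:decay}, the left side of \eqref{torque} is bounded over all large good $r$. Since $\mathcal F=-\mu_k\be_\alpha$, so is $z_k(r)\cdot\be_\alpha^\perp$. Thus each $z_k(r)$ stays within a bounded distance of $l_{\vp_k}$, and Lemma \ref{lem:loc} gives (i).

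For (ii), let $x_n\to\infty$. By \eqref{dense} there are $r_n$ with $r_n-x_n\to0$ and $A(r_n)\to\ell$. Pass to a subsequence as in Lemma \ref{lem:limit}, and let $y_*$ be the limit of $z_k(r_n)\cdot\be_\alpha^\perp$. Then $z_k(r_n)-x_n\be_\alpha\to y_*\be_\alpha^\perp$, and therefore
\[
u(x_n\be_\alpha+y\be_\alpha^\perp)\to w_*(y):=w(y-y_*)\quad\text{in }C^{2,\beta}_{loc}(\R).
\]
By \eqref{moment},
\[
\int_\R y\,e(w_*)\,dy=\int_\R y\,e(w)\,dy+\mu_ky_*=\Lambda .
\]
If the minimizing connection is unique up to translation, then $w_*=U_{ij}(\cdot-y_0)$ for some $y_0$, and the last identity becomes
\[
\sigma_{ij}\,y_0=\Lambda-\int_\R y\,e(U_{ij})\,dy .
\]
So $y_0$ does not depend on the sequence $x_n$ or on the subsequence, which proves (ii).
\end{proof}

\end{document}
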